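\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{recoll}[thm]{Recollection}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{defn*}{Definition}
\newtheorem*{rmk*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
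\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Thom}{\mathrm{Th}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\BBr}{\mathbf{Br}}
\newcommand{\tBr}{\widetilde{\mathbf{Br}}}
\newcommand{\PPic}{\mathbf{Pic}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gpic}{\mathbb G_{\mathrm{pic}}}
\newcommand{\et}{\textnormal{\'et}}

\title{Strict Picard spectra of $K(1)$-local $K$-theory\\ via Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ramzi's theorem comparing the $p$-power torsion in the Picard and Brauer spectra of a scheme with that in the strict unit and strict Picard spectra of its $K(1)$-local $K$-theory. The main difficulty is to identify étale stalks. We do this by Newton's method for the equation $x^p=1$ and a calculation with the power operation $\theta$. These replace the higher Galois theory, the chromatic Fourier transform, the chromatic Nullstellensatz and the cyclotomic redshift of the original proof.
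\end{abstract}

\tableofcontents

\section*{Introduction}
\subsection*{Background}
Line bundles on a scheme $X$ give units in its $K$-theory, and by analogy Azumaya algebras ought to give invertible modules over $K(X)$. Ramzi \cite{Ram} found a setting in which this analogy becomes a theorem. One fixes a prime $p$ invertible on $X$, localizes at $K(1)$, and keeps the elements that are $p$-power torsion and strict in the following sense.

\begin{defn*}[\cite{Car}]
For a $K(1)$-local commutative ring spectrum $R$, let $\PPic(R)$ be the connective spectrum of $K(1)$-locally invertible $R$-modules. The \emph{strict Picard spectrum} of $R$ is $\Gpic(R):=\Map(\Z,\PPic(R))$, and its \emph{strict units} are $\Gm(R):=\Omega\Gpic(R)$.
\end{defn*}

Let $\Sph_W$ be the spherical Witt vectors of $\Fpbar$, and put
\[
\K(X):=L_{K(1)}K(X),\qquad \E(X):=\K(X)\otimes\Sph_W,\qquad \BBr(X):=\Gamma_{\et}(X,B^2\Gm).
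\]
A point of $\BBr(X)$ determines an invertible $X$-linear category, the category of perfect modules over a derived Azumaya algebra \cite{Toen}. An $X$-linear category $C$ \emph{satisfies Künneth} if
\[
\kappa_X(C,D)\colon \K(C)\otimes_{\K(X)}\K(D)\to\K(C\otimes_X D)
\]
is an equivalence for all $X$-linear $D$. As in \cite{Ram}, $\tBr(X)\subset\BBr(X)$ is the union of the components that satisfy Künneth. The purpose of this note is to reprove the main theorem of that paper.

\begin{thmx}[Ramzi; see Theorem~\ref{thm:global} and Proposition~\ref{prop:split}]\label{thm:main}
Let $X$ be a qcqs scheme on which $p$ is invertible.
\begin{enumerate}
\item Sending a line bundle to its $K$-theory class gives an equivalence
\[\PPic(X)[p^\infty]\to\Gm(\E(X))[p^\infty].\]
\item This map deloops to an inclusion of components
\[\tBr(X)[p^\infty]\to\Gpic(\E(X))[p^\infty],\qquad A\mapsto \K(A)\otimes\Sph_W.\]
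\item Suppose that $X$ is the spectrum of a semi-local ring, or of $R[\frac1p]$ with $R$ a $p$-henselian ring. Then $\tBr(X)[p^\infty]=\BBr(X)[p^\infty]$, and the map in (2) is an equivalence.
\end{enumerate}
\end{thmx}

Following \cite{Ram}, we compare the two sides on étale stalks. By rigidity, each stalk of $\E$ has $p$-completion $E:=\KU_p\otimes\Sph_W$, and the difficulty lies in this completion. An invertible module that becomes trivial over $E$ has a generator modulo $p^n$ on some étale neighbourhood, but the neighbourhood may shrink as $n$ grows. This really happens: over $\Spec\Q$, the module $\Sigma^2\E$ is not étale locally trivial.

Our observation is that for a strict $p$-torsion module, the generator can be taken to solve $x^p=1$ in a Thom algebra. Newton's method then improves an approximate solution indefinitely, with no further shrinking (Proposition~\ref{prop:hensel}). The iteration takes place in ordinary rings and uses only Bockstein exact sequences. It leads to the following statement.

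\begin{thmx}[Theorem~\ref{thm:stalk}]\label{thm:stalkintro}
Let $(R_i)$ be a filtered diagram of $K(1)$-local commutative $\Sph_W$-algebras whose $p$-completed colimit is $E$. Then $\colim_i\Gpic(R_i)[p^\infty]\simeq\Gpic(E)[p^\infty]$.
\end{thmx}

\begin{rmk*}
In \cite{Ram}, this step and the analysis of $\Gpic(E)$ are instances of theorems valid at every height. We prove only what Theorem~\ref{thm:main} requires, and make no claim about those more general theorems.
\end{rmk*}

\subsection*{Related works}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{Ram}. There, Theorem~\ref{thm:stalkintro} follows from a subfinitariness theorem. Strict Picard elements are converted into Galois extensions for higher groups by the categorified Fourier transform of \cite{BCSY}, and such extensions are studied along filtered colimits of presentable categories by means of separable algebras. A stronger finitariness theorem of Burklund--Schlank--Yuan, with a more sophisticated proof, is announced there as well. In addition, \cite{Ram} takes the value of $\Gpic(E)$ from the chromatic Nullstellensatz \cite{BSY}, identifies the comparison map by cyclotomic redshift \cite{BMCSY}, and uses the Künneth theorem of \cite{BCM}. We need none of these results.

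Several parts of our argument are not new. The comparison map, the passage from stalks to global sections, and the plan of proving Künneth by Galois descent are Ramzi's. So is the use of \cite{Hoobler} for semi-local rings, while the perfectoid argument for $R[\frac1p]$ is the one contributed to \cite{Ram} by Mathew. Section~\ref{sec:brauer} gives complete, shortened proofs of these steps.

Proposition~\ref{prop:E} is the height one case of a theorem of \cite{BSY}, which goes back to Hopkins and Lurie for $\Gm$. The idea of trivializing a strict Picard element by augmenting its Thom algebra also comes from \cite{BSY}. The description of strict units as the fibre of $\theta$ is known, see \cite[Section 3]{CL} and \cite[Section 4]{LL}. The truncatedness in Lemma~\ref{lm:trunc} is known with a sharp bound \cite{BSY}, and our proof of it uses the observation underlying Rezk's logarithm \cite{Rezk}. The conservativity of $C_p$-fixed points, proved in Lemma~\ref{lm:descend} by a standard Euler class argument, is a special case of results of \cite{HL,BCSY}.

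\subsection*{Sectionwise outline}
Section~\ref{sec:point} computes $\Gpic(E)$ and treats strictly henselian rings. Section~\ref{sec:hensel} contains the Newton iteration and the proof of Theorem~\ref{thm:stalkintro}. Section~\ref{sec:brauer} establishes the Künneth formula and deduces Theorem~\ref{thm:main}.

\subsection*{Conventions}
The prime $p$ is arbitrary, and categories are $\infty$-categories.
\begin{itemize}
\item Schemes are qcqs over $\Z[\frac1p]$. An $X$-linear category is a $\Perf(X)$-module in small idempotent complete stable categories. We write $\otimes_X$ for their tensor product and $C_Y$ for base change along $Y\to X$. We put $\PPic(X):=\PPic(\Perf(X))$ and $\Br(X):=H^2_{\et}(X,\Gm)$.
\item Tensor products, sums and free algebras of $K(1)$-local objects are formed $K(1)$-locally, which amounts to $p$-completing the usual ones.
\item $W=W(\Fpbar)$ has Frobenius $\varphi$. The commutative ring spectrum $\Sph_W$ has $\pi_0=W$, and as a spectrum it is a $p$-completed sum of copies of $\Sph$.
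\item $\Map$ and $\Omega$ are taken in connective spectra. For $M$ connective, $M[p^r]$ is the connective fibre of $p^r$, and $M[p^\infty]=\colim_rM[p^r]$ is the connective fibre of $M\to M[\frac1p]$. Thus $M[p^\infty][p]=M[p]$ and $\Gpic(R)[p^r]=\Map(\Z/p^r,\PPic(R))$.
\item By adjunction, a map of spectra from a connective $\Z$-module to $\PPic(R)$ or $\gl R$ lifts canonically to $\Gpic(R)$ or $\Gm(R)$. All our strict structures arise in this way.
\end{itemize}

\section{The strict Picard spectrum at a geometric point}\label{sec:point}
We begin by computing $\Gpic(E)$, where $E=\KU_p\otimes\Sph_W$. This ring is even periodic with $\pi_0E=W$. Two classical tools are needed.

\begin{recoll}[{\cite[Chapter IX]{BMMS}, \cite{Hop}}]
There is a class $\theta\in\pi_0L_{K(1)}\Sigma^\infty_+B\Sigma_p$, hence an operation of weight $p$ on $K(1)$-local commutative ring spectra, such that $\psi(x)=x^p+p\theta(x)$ is a natural ring endomorphism of $\pi_0$. On the $p$-adic $K$-theory of a space, $\psi$ is the Adams operation $\psi^p$. On $\pi_0E$ it is $\varphi$, the unique lift of Frobenius. By McClure's theorem, base changed from $\KU_p$ to $E$, the free commutative $E$-algebra on a class $x$ of degree $0$ has
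\[\pi_*E\{x\}=E_*[x,\theta x,\theta^2x,\dots]^\wedge_p.\]
\end{recoll}

\begin{recoll}[\cite{AB}]
Let $H$ be an abelian group. A map $f\colon H\to\PPic(R)$ is a symmetric monoidal functor, and its colimit $\Thom(f)=\bigoplus_{h\in H}f(h)$ is an $H$-graded commutative $R$-algebra. It is compatible with base change, and $\Thom(0)=R[H]$. Nullhomotopies of $f$ correspond to commutative $R$-algebra maps $\Thom(f)\to R$.
\end{recoll}

\begin{prop}\label{prop:E}
The nonzero homotopy groups of $\Gpic(E)$ are $\pi_1\cong\Fpbar^\times$ and $\pi_3\cong\Z_p$. In particular, $\Gpic(E)[p]\simeq\Sigma^2\Z/p$ and $\Gpic(E)[p^\infty]\simeq\Sigma^2\Q_p/\Z_p$.
\end{prop}
\begin{proof}
Let $Q=(E\{x\}\otimes_{E\{y\}}E)[x^{-1}]$, where $y$ maps to $\theta x$ and to $0$. By McClure's theorem, $E\{x\}$ is free over $E\{y\}$ on the powers of $x$, so $\pi_*Q=E_*[x^{\pm1}]^\wedge_p$. We claim that $\Thom(f)\simeq Q$ for every $f\colon\Z\to\PPic(E)$.

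Put $L=f(1)$. As $\pi_*(E/p)$ is a graded field and $L$ is invertible, $\pi_*(L/p)$ has rank one, so $L$ is $E$ or $\Sigma E$. The symmetry of $L\otimes L$ is the identity because $\Z$ is discrete, whereas for $\Sigma E$ it is $-1$. So $L$ has a generator $t$ of degree $0$, and $\pi_*\Thom(f)=E_*[t^{\pm1}]^\wedge_p$. Since $\theta$ has weight $p$, we have $\theta(t)=at^p$ with $a\in W$. For $u\in1+pW$, it follows that
\[\psi(ut)=(1+pa)\,\varphi(u)u^{-p}\,(ut)^p.\]
The endomorphism $u\mapsto\varphi(u)u^{-p}$ of $1+pW$ is bijective, since it induces the Frobenius of $\Fpbar$ on each quotient $(1+p^kW)/(1+p^{k+1}W)$. After rescaling $t$ we may therefore assume that $\psi(t)=t^p$, that is, $\theta(t)=0$. Now $x\mapsto t$ defines an equivalence $Q\to\Thom(f)$, as claimed.

In particular every $\Thom(f)$ is equivalent to $E[\Z]$, and so maps to $E$. Thus $\pi_0\Gpic(E)=0$.

The standard generator $t$ of $E[\Z]$ needs no rescaling, as one sees by applying the augmentation $t\mapsto1$. Hence the space $\Gm(E)$ of algebra maps $E[\Z]\to E$ is the fibre over $0$ of
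\[\theta\colon GL_1(E)\to\Omega^\infty E.\]
On $\pi_0$, the units killed by $\theta$ are the Teichmüller representatives. For $n\geq1$, we read off the effect on $\pi_{2n}$, based at $1$, in the ring $\pi_0E^{S^{2n}}=W[e]/e^2$. There $\psi(e)=p^ne$, so
\[\theta(1+we)=(p^{n-1}\varphi(w)-w)\,e.\]
The map $p^{n-1}\varphi-1\colon W\to W$ is bijective for $n\geq2$, and surjective with kernel $\Z_p$ for $n=1$. Since $E$ is even, the long exact sequence finishes the proof.
\end{proof}

It remains to see that the group $\Q_p/\Z_p$ just found comes from roots of unity.

\begin{recoll}\label{rec:rigid}
Let $O$ be a strictly henselian local ring in which $p$ is invertible. By the theorems of Gabber and Suslin \cite{Gab,Sus}, its connective $K$-theory is $p$-adically equivalent to $\mathrm{ku}$ as a commutative ring spectrum. Hence $\K(O)\simeq\KU_p$ and $\E(O)\simeq E$.

A primitive $p$th root of unity $\zeta$ on a scheme $Y$ gives a pointed map $S^1\cup_pe^2\to B\mu_p(Y)$. Composing with $L\mapsto[L]-1$ yields the \emph{Bott class} $b_\zeta\in\pi_2(K(Y)/p)$, whose Bockstein is $\zeta\in K_1(Y)$. Over $O$ it is therefore nonzero in $\pi_2(\mathrm{ku}/p)$, hence in $\pi_2(\KU/p)$ and in $\pi_2(E/p)$. For odd $p$ we have $b_{\zeta^a}=ab_\zeta$, since the Bockstein identifies $\pi_2(\Sigma^\infty BC_p/p)$ with $C_p$.
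\end{recoll}

\begin{cor}\label{cor:point}
For $O$ as above, the map $\Sigma O^\times\to\gl\E(O)$ given by classes of line bundles induces an equivalence $\Sigma\mu_{p^\infty}(O)\to\Gm(\E(O))[p^\infty]$.
\end{cor}
\begin{proof}
Both sides are $\Sigma\Q_p/\Z_p$, and an endomorphism of $\Q_p/\Z_p$ that is nonzero on $p$-torsion is bijective. So it suffices that the composite
\[\mu_p(O)\to\pi_1(\Gm(E)[p])\to\pi_1(\gl(E)[p])=[S^1\cup_pe^2,GL_1(E)]_*\]
be nonzero. Subtracting $1$ identifies the image of $\zeta$ with $b_\zeta\neq0$.
\end{proof}

\section{Hensel's lemma and the stalks of $\Gpic$}\label{sec:hensel}
This section proves Theorem~\ref{thm:stalkintro}. We first lift approximate roots of unity in an arbitrary $p$-complete commutative ring spectrum, and then apply this to Thom algebras.

\subsection{Approximate roots of unity}
Put $q=p^2$. The Moore spectrum $\Sph/q$ has a unital multiplication \cite{Oka}, so by \cite[Theorem 1.5]{Bur} there is a tower of $\mathbb E_2$-rings $\cdots\to\Sph/q^4\to\Sph/q^3$. We use it only as a tower of homotopy associative and commutative ring spectra.

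\begin{nota}
For a spectrum $M$ and $n\geq3$, let $h_n(M)=\pi_0(M/q^n)$. This is a $\Z/q^n$-module, and it sits in the exact sequence
\[\pi_0M\xrightarrow{q^n}\pi_0M\to h_n(M)\xrightarrow{\delta}\pi_{-1}M\xrightarrow{q^n}\pi_{-1}M.\]
For $m\geq n$, write $x\mapsto x|_n$ for the reduction $h_m(M)\to h_n(M)$. It commutes with the maps from $\pi_0M$, and $\delta(x|_n)=q^{m-n}\delta x$.
\end{nota}

\begin{lm}\label{lm:bock}
Let $M$ be a spectrum, $A$ a commutative ring spectrum, and $m\geq n\geq c\geq3$.
\begin{enumerate}
\item If $x\in h_n(M)$ and $\delta x$ is divisible by $q^{m-n}$, then $x$ lifts to $h_m(M)$.
\item If $w\in h_{n+c}(M)$ and $w|_c=0$, then $w|_n$ is divisible by $q^c$.
\item If $\beta\colon h_n(A)\to\pi_{-1}(A/q^n)$ is the reduction of $\delta$, then $2\beta$ is a derivation.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Write $\delta x=q^{m-n}z$. Then $q^mz=0$, so $z=\delta y$ with $y\in h_m(M)$. The difference $x-y|_n$ is killed by $\delta$, so it comes from $\pi_0M$ and lifts as well.

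(2) We have $q^n\delta w=\delta(w|_c)=0$, so $\delta w=\delta z$ with $z\in h_n(M)$. Then $w|_n-q^cz$ is killed by $\delta$, so it is the image of some $y\in\pi_0M$. This $y$ vanishes in $h_c(M)$, hence is divisible by $q^c$.

(3) Let $B=\Sph/q^n$, with multiplication $\mu$. The map $\beta\mu-\mu(\beta\otimes1)-\mu(1\otimes\beta)\colon B\otimes B\to\Sigma B$ vanishes on $\Sph\otimes B$ and on $B\otimes\Sph$. These two restrictions detect $H^1(B\otimes B;\Z/q^n)$, so the map lifts to $\tau_{\geq2}\Sigma B$. As $B\otimes B$ has dimension $2$, the lift lies in $H^2(B\otimes B;\pi_1B)$. This group is killed by $2$, because $\pi_1B$ is a quotient of $\pi_1\Sph$.
\end{proof}

\begin{prop}[Hensel's lemma]\label{prop:hensel}
Let $A$ be a $p$-complete commutative ring spectrum. If $x\in h_6(A)$ satisfies $x^p=1$, then $x|_3$ lifts to $\pi_0A$.
\end{prop}
\begin{proof}
Let $n\geq6$ and let $x_n\in h_n(A)$ satisfy $x_n^p=1$. We construct $x_{n+1}\in h_{n+1}(A)$ with $x_{n+1}^p=1$ and $x_{n+1}|_{n-3}=x_n|_{n-3}$.

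By Lemma~\ref{lm:bock}(3), $2p\,x_n^{p-1}\beta x_n=2\beta(1)=0$. Since $x_n$ is a unit and $2p$ divides $q$ in $\Z_{(p)}$, we get $q\beta x_n=0$. In other words, $\delta(x_n|_{n-1})=q\delta x_n$ is divisible by $q^n$. By part (1) of the lemma, $x_n|_{n-1}$ lifts to some $y\in h_{2n-1}(A)$. Now $y^p-1$ vanishes in $h_{n-2}(A)$, so part (2) gives
\[(y|_{n+1})^p=1+q^{n-2}z=1+p\varepsilon,\qquad\text{where }\varepsilon:=p^{2n-5}z\in h_{n+1}(A).\]
We have $\varepsilon|_{n-3}=0$, and $\varepsilon^2=0$ because $4n-10\geq2n+2$. So $x_{n+1}:=y|_{n+1}\cdot(1-\varepsilon)$ has the required properties.

Starting from $x_6=x$, we obtain an element $(x_n|_{n-3})_n$ of $\lim_mh_m(A)$. Since $A\simeq\lim_mA/q^m$, it lifts to $\pi_0A$ by the Milnor sequence.
\end{proof}

\subsection{Passing to the colimit}
The spectrum $\Z/p$ is not finite, but it behaves like a finite spectrum when mapped into $K(1)$-local Picard spectra.

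\begin{lm}\label{lm:trunc}
There is an integer $k$ such that $\Gpic(R)[p^r]$ is $k$-truncated for all $r$ and all $K(1)$-local commutative ring spectra $R$. For a filtered diagram $(R_i)$ of such rings,
\[\colim_i\Map(\Z/p,\PPic(R_i))\simeq\Map(\Z/p,\colim_i\PPic(R_i)).\]
\end{lm}
\begin{proof}
Let $V$ be the cofibre of Adams' self-map $\Sigma^d\Sph/p\to\Sph/p$, which is a $K(1)$-equivalence \cite{Adams}. Here $d=2p-2$, or $d=8$ if $p=2$. The self-map is zero on homology, so $\Z/p$ is a retract of $\Z\otimes V$. Thus $\Map(\Z/p,-)$ is a retract of $\Map(\Z,\Map(V,-))$.

Choose $k$ with $\Sigma^kV\simeq\Sigma^\infty T$ for a connected pointed space $T$. The base point components of $GL_1(R)$ and $\Omega^\infty R$ are equivalent and $V$ is $K(1)$-acyclic, so
\[\Omega^{k+1}\Map(V,\PPic(R))\simeq\Map_*(T,GL_1(R))\simeq\Map_*(T,\Omega^\infty R)\simeq *.\]
Hence $\Map(V,\PPic(R))$ is $k$-truncated. So is $\Map(\Z/p,\PPic(R))$, and by induction so is $\Map(\Z/p^r,\PPic(R))$.

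For the second claim, $\Map(V,-)$ preserves filtered colimits since $V$ is finite. On $k$-truncated spectra so does $\Map(\Z,-)$, since there $\Z$ may be replaced by a finite skeleton.
\end{proof}

\begin{thm}\label{thm:stalk}
Let $(R_i)$ be a filtered diagram of $K(1)$-local commutative $\Sph_W$-algebras, with uncompleted colimit $R$. Let $R\to E$ be a map of commutative $\Sph_W$-algebras that is an equivalence modulo $p$. Then $\colim_i\Gpic(R_i)[p^\infty]\to\Gpic(E)[p^\infty]$ is an equivalence.
\end{thm}
\begin{proof}
\emph{Step 1: $p$ is invertible on the fibre of $\gl R\to\gl E$ in spectra.} It is invertible on the fibre $I$ of $R\to E$. The map $\pi_0R\to W$ is a split surjection of rings, and its kernel is $J=\pi_0I$ because $\pi_1E=0$. Each $\pi_0R_i$ is derived $p$-complete, hence $p$-henselian \cite[Tag 0G3H]{Stacks}, so $\pi_0R$ is $p$-henselian too. In particular $J=pJ$ lies in its Jacobson radical. The fibre of $\gl R\to\gl E$ is therefore connective, with $\pi_0=1+J$ and $\pi_n=\pi_nI$ for $n\geq1$.

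To see that $1+J$ is uniquely $p$-divisible, write
\[(1+p^2t)^p=1+p^3g(t),\qquad g\in\Z[t],\quad g(0)=0,\quad g\equiv t \bmod p.\]
By the ordinary Hensel lemma, $g$ is a bijection on $\pi_0R$ and on $W$, hence on $J$. Multiplication by $p$ is also a bijection on $J$, and the claim follows.

\emph{Step 2: every $f\colon\Z/p\to\PPic(R_i)$ becomes zero on $\pi_0$ over some $R_j$.} Let $f_j$ and $f_E$ be the base changes of $f$, and let $L_j=f_j(1)$. By Proposition~\ref{prop:E}, $f_E$ is null. So $\Thom(f_E)\simeq E[\Z/p]$ contains a solution of $x^p=1$ of weight $1$. Since
\[h_6(\Thom(f_E))=\colim_jh_6(\Thom(f_j)),\]
there is such a solution $x\in h_6(L_j)\subset h_6(\Thom(f_j))$ for some $j$. By Proposition~\ref{prop:hensel}, $x|_3$ lifts to $\pi_0\Thom(f_j)$. The weight $1$ component of a lift is a map $R_j\to L_j$ that reduces modulo $q^3$ to multiplication by the homogeneous unit $x|_3$. It is thus an equivalence modulo $q^3$, and hence an equivalence.

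\emph{Step 3: conclusion.} The base point component of $\colim_i\PPic(R_i)$ is $\Sigma\gl R$. We obtain equivalences
\[\colim_i\Gpic(R_i)[p]\simeq\Map(\Z/p,\Sigma\gl R)\simeq\Map(\Z/p,\Sigma\gl E)\simeq\Gpic(E)[p].\]
The first comes from Lemma~\ref{lm:trunc} and Step 2, the second from Step 1, and the third from the connectedness of $\Gpic(E)[p]$.

So the connective fibre $F$ of the map in the statement has $F[p]=0$. The group $\pi_n(F[p])$ surjects onto the $p$-torsion of $\pi_nF$, and $\pi_nF$ is $p$-power torsion, so $F=0$. As the target is connected, the map is an equivalence.
\end{proof}

\section{Brauer classes and their $K(1)$-local $K$-theory}\label{sec:brauer}
We now turn to general schemes, for which we need Thomason's descent theorem in the following form.

\begin{recoll}[{\cite[Theorem 5.39]{CM}}]
If $F$ is a localizing invariant of $X$-linear categories with values in $K(1)$-local spectra, then $U\mapsto F(\Perf(U))$ is an étale sheaf on $X$. In particular $\E$ is a sheaf, and so is $U\mapsto\K(D_U)$ for every $X$-linear category $D$.
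\end{recoll}

\subsection{The Künneth formula}
Write $X[\zeta_{p^r}]$ for the base change of $X$ to $\Z[\frac1p,\zeta_{p^r}]$.

\begin{lm}\label{lm:descend}
Let $Y\to X$ be a $G$-Galois cover, where either $G=C_p$, or $Y=X[\zeta_p]$ and $G=(\Z/p)^\times$. Let $C$ be an $X$-linear category. If $C_Y$ satisfies Künneth over $Y$, then $C$ does over $X$.
\end{lm}
\begin{proof}
In $K(1)$-local spectra, $(-)^{hG}\simeq(-)_{hG}$ by Tate vanishing \cite{GS,HS}, so fixed points preserve colimits. By descent, $(\K(Y)\otimes_{\K(X)}M)^{hG}\simeq M$ for every $K(1)$-local $\K(X)$-module $M$. In particular, base change to $\K(Y)$ is conservative. It now suffices to show that
\[\K(Y)\otimes_{\K(X)}\K(D)\to\K(D_Y)\]
is an equivalence for all $D$, since the base change of $\kappa_X(C,D)$ is then $\kappa_Y(C_Y,D_Y)$. Both sides have fixed points $\K(D)$, so the cofibre $N$ has $N^{hG}=N_{hG}=0$. We show that $N=0$.

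Suppose that $G=C_p$, with generator $g$. We may replace $N$ by $\KU_p\otimes N$. For the standard character $\lambda$ of $G$, the Thom isomorphism then gives an equivariant equivalence $S^\lambda\otimes N\simeq\Sigma^2N$. The cofibre sequence $S(\lambda)_+\to S^0\to S^\lambda$ shows that $(S(\lambda)_+\otimes N)_{hG}=0$, and this spectrum is the cofibre of $g-1$ on $N$. But $g-1$ is nilpotent on $\pi_*(N/p)$, because $p$ divides $(g-1)^p$ in $\Z[G]$. So $N/p=0$, and $N=0$.

Suppose that $Y=X[\zeta_p]$, where we may assume that $p$ is odd. Multiplication by the Bott class $b=b_{\zeta_p}$ is an equivalence $\Sigma^2\K(Y)/p\to\K(Y)/p$, as is well known. Indeed, its cofibre is a perfect $\K(Y)$-module that dies on every stalk by Recollection~\ref{rec:rigid}, hence on an étale cover by compactness, hence globally by descent. So $b$ acts bijectively on $\pi_*(N/p)$. As $a\in G$ sends $b$ to $ab$, multiplication by $b$ permutes the $p-1$ eigenspaces of $G$ on $\pi_*(N/p)$ transitively. The invariant one is $\pi_*(N^{hG}/p)=0$, so again $N=0$.
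\end{proof}

Call a finite composite of $C_p$-Galois covers a \emph{$p$-tower}. The unit category satisfies Künneth, so induction gives:

\begin{cor}\label{cor:kunneth}
A class in $\Br(X)$ that is split by a $p$-tower over $X[\zeta_p]$ satisfies Künneth.\qed
\end{cor}

\begin{rmk}
This includes the classes considered in \cite{Ram}, which are split over $X[\zeta_{p^\infty}]$ by a Galois cover whose group is a finite $p$-group. The cover and the splitting descend to some $X[\zeta_{p^r}]$, and the result is a $p$-tower over $X[\zeta_p]$.
\end{rmk}

To find such towers we use the same arithmetic results as \cite{Ram}.

\begin{recoll}\label{rec:arith}\leavevmode
\begin{enumerate}
\item (Merkurjev--Suslin \cite{MS}, Hoobler \cite[Section 2.2]{Hoobler}.) If $S$ is a semi-local ring with $p\in S^\times$, then $H^2_{\et}(S,\mu_p^{\otimes2})$ is generated by cup products of Kummer classes of units.
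\item (\v{C}esnavi\v{c}ius \cite[Lemmas 3.1 and 4.7, Theorem 4.10]{Ces}.) Let $R$ be a $p$-torsion free $p$-henselian ring that is integrally closed in $R[\frac1p]$ and contains a $p$th root of $p$. If every element of $R/p$ is a $p$th power, then $R^\wedge_p$ is perfectoid and $\Br(R[\frac1p])$ has no $p$-torsion.
\end{enumerate}
\end{recoll}

\begin{prop}\label{prop:split}
Let $S$ be a semi-local ring with $p\in S^\times$, or let $S=R[\frac1p]$ with $R$ a $p$-henselian ring. Every $p$-power torsion class in $\Br(S)$ satisfies Künneth.
\end{prop}
\begin{proof}
Starting from $S[\zeta_p]$, formally adjoin a $p$th root of every unit, and repeat this countably many times. The resulting ring $S'$ is a filtered colimit of $p$-towers over $S[\zeta_p]$, and all its units are $p$th powers. Étale cohomology commutes with this colimit, so by Corollary~\ref{cor:kunneth} it suffices to show that $\Br(S')$ has no $p$-torsion.

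If $S$ is semi-local, so is each tower. Then $H^2_{\et}(S',\mu_p)=0$ by Recollection~\ref{rec:arith}(1), and the Kummer sequence gives the claim.

If $S=R[\frac1p]$, let $R'$ be the integral closure of $R$ in $S'$. It is $p$-henselian \cite[Tag 09XK]{Stacks} and integrally closed in $R'[\frac1p]=S'$. It contains an element $\varpi$ with $\varpi^p=p$, and $\varpi$ is itself a $p$th power in $R'$. By Recollection~\ref{rec:arith}(2), it remains to show that the subring $F\subset R'/p$ of $p$th powers is everything.

For $a\in R'$, the unit $1+pa$ equals $y^p$ for some $y\in R'$. Then $p$ divides $(y-1)^p$, so $z=(y-1)/\varpi$ is integral and lies in $R'$. Expanding $1+pa=(1+\varpi z)^p$ gives $a\equiv z^p\bmod\varpi$. Thus $R'/p=F+\varpi(R'/p)$. As $\varpi$ lies in $F$ and is nilpotent there, $F=R'/p$.
\end{proof}

\subsection{From stalks to global sections}
\begin{cons}
Let $C$ be an invertible $X$-linear category that satisfies Künneth. Then $\K(C)$ is invertible, and $\K(C)\otimes\kappa_X(C',D)\simeq\kappa_X(C\otimes_XC',D)$. So $C'$ satisfies Künneth if and only if $C\otimes_XC'$ does, and $\pi_0\tBr(X)$ is a subgroup of $\Br(X)$.

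For any $Y\to X$ we have $\K(C_Y)\simeq\K(C)\otimes_{\K(X)}\K(Y)$. This identifies $\kappa_Y(C_Y,D)$ with $\kappa_X(C,D)$ for $Y$-linear $D$, so $C_Y$ satisfies Künneth as well.

Thus $\tBr$ is a presheaf of connective $\Z$-modules, on which the lax symmetric monoidal functor $\K$ is symmetric monoidal and commutes with base change. We obtain a natural map $\tBr(X)\to\PPic(\K(X))\to\PPic(\E(X))$, and hence a natural map
\[\gamma\colon\tBr(X)[p^\infty]\to\G(X):=\Gpic(\E(X))[p^\infty].\]
The spectrum $\Omega\tBr(X)=\Gamma_{\et}(X,B\Gm)$ differs from $\PPic(X)$ only by the torsion free group $H^0(X,\Z)$ in degree $0$. So $\Omega\gamma$ has source $\PPic(X)[p^\infty]$, and it is the map sending a line bundle to its class.
\end{cons}

\begin{thm}\label{thm:global}
For every $X$, the inclusion $\tBr(X)[p^\infty]\subset\BBr(X)[p^\infty]$ factors as
\[\tBr(X)[p^\infty]\xrightarrow{\ \gamma\ }\G(X)\longrightarrow\BBr(X)[p^\infty],\]
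and both maps are inclusions of components.
\end{thm}
\begin{proof}
We work on the site of qcqs étale $X$-schemes, and first show that both maps in
\[\BBr[p^\infty]\longleftarrow\tBr[p^\infty]\xrightarrow{\ \gamma\ }\G\]
are equivalences on stalks. Let $O$ be the strict henselization at a geometric point. Brauer classes are locally trivial, so the first two stalks are both $\BBr(O)[p^\infty]=\Sigma^2\mu_{p^\infty}(O)$. Since $K$-theory preserves filtered colimits, the stalk of $\E$ maps to $\E(O)\simeq E$ by an equivalence modulo $p$. By Theorem~\ref{thm:stalk}, the stalk of $\G$ is $\G(O)$. On stalks, $\gamma$ is therefore a map of connected spectra by Proposition~\ref{prop:E}, and it is an equivalence after looping by Corollary~\ref{cor:point}.

All three presheaves are truncated (for $\G$, use Lemma~\ref{lm:trunc}), so both maps become equivalences after sheafification. As $\BBr[p^\infty]=\Gamma_{\et}(-,B^2\mu_{p^\infty})$ is a sheaf, it is the sheafification $\G^a$ of $\G$. This gives the factorization. It remains to prove that $\G(X)\to\G^a(X)$ is an inclusion of components, since the same then follows for $\gamma$.

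The presheaf $\G$ takes finite disjoint unions to products. Let $U_\bullet\to U$ be the \v{C}ech nerve of an étale surjection. For an invertible $\E(U)$-module $L$, descent gives $L\simeq\lim(L\otimes_{\E(U)}\E(U_\bullet))$. Hence
\[\PPic(\E(U))\to\lim\PPic(\E(U_\bullet))\]
is an inclusion of components. Apply $\Map(\Z/p^r,-)$ and take the colimit over $r$, which commutes with the totalization by the uniform bound in Lemma~\ref{lm:trunc}. We find that $\G(U)\to\lim\G(U_\bullet)$ is an inclusion of components. So for $s,t\in\G(X)$, the presheaf of paths from $s$ to $t$ is already a sheaf. By left exactness of sheafification, it is the sheaf of paths between their images in $\G^a$. Evaluating at $X$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) is contained in Theorem~\ref{thm:global}, and part (1) follows by looping. In the situation of part (3), Proposition~\ref{prop:split} shows that $\tBr(X)[p^\infty]=\BBr(X)[p^\infty]$. The two inclusions of components in Theorem~\ref{thm:global} then compose to an equivalence, so each of them is an equivalence.
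\end{proof}

\end{document}
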